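\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheoremstyle{res}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{.5em}
  {(\thmnumber{#2}) \thmname{#1}\thmnote{ {\normalfont #3}}}
\newtheoremstyle{txt}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{}{.5em}
  {(\thmnumber{#2})\thmnote{ #3.}}
\theoremstyle{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{txt}
\newtheorem{para}[theorem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

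\title{\bf Semistable K3-surfaces\\ with prescribed symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which triangulations of $S^2$, with which groups of
symmetries, come from Type III degenerations of $K3$-surfaces with the group
acting, and which come from projective ones. Every triangulation with
valencies at most six occurs with its full symmetry group, and this bound is
sharp. For the icosahedral group we find all possible degrees, and we identify
the moduli curve of Stevens' family of degree 60.
\end{abstract}

\section*{Introduction}

The special fibre of a Type III degeneration of $K3$-surfaces is a union of
rational surfaces, whose incidences are recorded by a triangulation $T$ of the
sphere. A group acting on the degeneration acts on $T$. Stevens \cite{St} went
in the opposite direction for the regular triangulations. His main theorem
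\cite[(5.6)]{St} gives a semistable degeneration of degree 60 with icosahedral
symmetry, in which the special fibre is a dodecahedron of twelve quintic Del
Pezzo surfaces. In this paper we solve the problem for an arbitrary
triangulation $T$ and an arbitrary group $G$ of symmetries of $T$.

The direct generalisation of the dodecahedron is Theorem~(\ref{delpezzo}). For
every simplicial $T$ with $F$ triangles and valencies at most six we write
down a polyhedron of Del Pezzo surfaces of degree $3F$. It is the special fibre
of an embedded semistable degeneration on which the whole group $\Aut T$ acts,
reflections included. Stevens' theorem is the case of the icosahedron.

One might hope that every triangulation which occurs at all occurs with its
symmetries. This fails as soon as valency seven is allowed (\ref{heptagon}).
Our main result, Theorem~(\ref{main}), gives a necessary and sufficient
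condition, for analytic as well as for projective degenerations. One has to
label the edges of $T$ invariantly, so that the cycle of labels around each
vertex arises by symmetric blow-ups from one in a short list; for projectivity
there are in addition linear conditions on edge lengths. The glueing,
$d$-semistability and the smoothing give no further obstruction. The condition
can be decided in finitely many steps (\ref{decide}). It follows that the finite
subgroups of $O(3)$ which occur are exactly those without a rotation of order
greater than six (\ref{groups}).

For the icosahedral rotation group we show that the possible degrees are
exactly the positive numbers $20(a^2+ab+b^2)$, and so are the possible numbers
of triple points (\ref{degrees}). With the full icosahedral group a primitive
invariant polarisation has degree 20 or 60. Stevens asked for the curve in
moduli which belongs to his family \cite[(5.7)]{St}. It is birational to the
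quotient of the modular curve $X_0(10)$ by its Atkin--Lehner involutions
(\ref{curve}). We do not obtain equations for the general fibre.

Without a group the existence of degenerations is governed by Friedman's
smoothing theorem \cite{Fr}, its polarised version \cite{FS}, and the reduction
of anticanonical cycles to minimal ones \cite{FM}. Triangulations with
valencies at most six are studied from this point of view by Laza \cite{La} and
by Hulek and Liese \cite{HL}. Degenerations with a non-symplectic involution
were constructed by Alexeev, Engel and Thompson \cite{AET,AE2}. From these
papers we take the idea of glueing along distinguished points of the double
curves; our split markings are the markings with trivial period point of Gross,
Hacking and Keel \cite{GHK}. Group actions on anticanonical pairs also occur in
the equivariant smoothing of cusps \cite{Si,Ji}. In particular, Simonetti
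\cite{Si} uses equivariant contractions to describe the negative definite pairs
with an involution which reverses the cycle and is free outside it. We need all
cyclic and dihedral groups, with no condition on the fixed points or the
intersection form. The last section rests on Hashimoto's results \cite{Ha} on
the $K3$ lattice.

Section 1 fixes the terminology and gives a symmetric way to glue. The Del
Pezzo polyhedra are constructed in Section 2 and smoothed in Section 3.
Section 4 treats a single component with its symmetries. The general theorem is
proved in Section 5, and Section 6 returns to the icosahedron.

\section{Degenerations with symmetry}

\begin{para}
We work over $\C$. A \emph{triangulation} $T$ of $S^2$ is a decomposition into
finitely many triangles, each with three different vertices. Multiple edges are
allowed; we call $T$ \emph{simplicial} if it is a simplicial complex. The
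numbers of vertices, edges and triangles are $V$, $E=3V-6$ and $F$. The reverse
of an oriented edge $e$ is $\bar e$. The group $\Aut T$ of all symmetries of $T$
is finite. As a group of homeomorphisms of $S^2$ it is conjugate to a subgroup
of $O(3)$.
\end{para}

\begin{para}\label{forms}
A \emph{pair} $(Y,D)$ is a smooth projective rational surface $Y$ with a cycle
of rational curves $D\in|-K_Y|$, possibly an irreducible nodal curve. The
components of $D$ are its \emph{sides} and the nodes its \emph{corners}. The
\emph{label} of a side $C$ is $-K_Y\cdot C$. It equals $C^2+2$ if $C$ is smooth,
and the sum of all labels is $K_Y^2$.

A \emph{Type III surface} with dual graph $T$ is a compact surface
$X=\bigcup Y_v$ with simple normal crossings, whose components, double curves
and triple points correspond to the vertices, edges and triangles of $T$, with
two properties. Firstly, each $Y_v$ forms a pair with its double locus $D_v$.
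An oriented edge $e$ starting at $v$ then gives a side $D_e$ of $D_v$, with
label $d(e)$. Secondly, the triple point formula holds:
\begin{equation}\label{tpf}
d(e)+d(\bar e)=2 .
\end{equation}
The surface is in \emph{$(-1)$-form} if all labels are 1. It is
\emph{$d$-semistable} if the line bundle
$\cT^1_X=\mathcal Ext^1(\Omega^1_X,\cO_X)$ on the double locus is trivial.

An orientation of $S^2$ orients every cycle $D_v$. Let $\omega_v$ be the 2-form
on $Y_v$ with simple poles along $D_v$ and residue $dz/z$ on each side, where
$z$ runs from $0$ at the first corner to $\infty$ at the second. The two
residues on a double curve are opposite, so the $\omega_v$ trivialise the
dualising sheaf of $X$. An automorphism of $X$ which reverses the orientation of
$T$ multiplies this section by $-1$. We have $h^1(\cO_X)=0$ and $h^2(\cO_X)=1$.
\end{para}

\begin{para}[Definition]
By a \emph{degeneration} we mean a semistable degeneration $f\colon\cX\to S$ of
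$K3$-surfaces over the germ of a disc, with $K_\cX$ trivial, whose special fibre
is a Type III surface. In particular $\cX$ is smooth. Let $G\subset\Aut T$. We
call $(T,G)$ \emph{realisable} if there is a degeneration with dual graph $T$ on
which $G$ acts, preserving each fibre and inducing the given action on $T$. If
$f$ can be taken projective, $(T,G)$ is \emph{projectively realisable}.
\end{para}

\begin{para}[Markings]
A \emph{marking} of a pair $(Y,D)$ consists of a point $p_C$, not a corner, on
each side $C$. Suppose that there are at least two sides. For a corner $q$ of
$C$ let $z$ be the coordinate on $C$ with value $0$ at $q$, $\infty$ at the
other corner and $-1$ at $p_C$. We call $\partial/\partial z\in T_qC$ the
\emph{distinguished vector}. It is a normal vector for the second side through
$q$. The marking is \emph{balanced} if for every side $C$ the normal bundle
$\cN_{C/Y}$ has a rational section with divisor $(C^2)\,p_C$, whose values at
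both corners are the distinguished normal vectors.
\end{para}

\begin{proposition}\label{glue}
Let a pair $(Y_v,D_v)$ with a balanced marking be given for each vertex of $T$,
its sides and corners corresponding to the edges and triangles at $v$, and
suppose that \eqref{tpf} holds. Let $G\subset\Aut T$ act on
$\coprod(Y_v,D_v)$, compatibly with its action on $T$ and preserving the
markings. Then the pairs glue to a Type III surface $X$ with $G$-action, and
$\cT^1_X$ has a nowhere vanishing $G$-invariant section.
\end{proposition}

\begin{proof}
There is exactly one isomorphism $D_e\to D_{\bar e}$ which matches the corners
as prescribed by $T$ and matches the marked points. These isomorphisms define
$X$, and by their uniqueness the action descends.

Consider a double curve $D_e\subset Y_v\cap Y_w$ with triple points $q$, $q'$
and marked point $p$. There is a canonical isomorphism \cite[\S\S1, 2]{Fr}
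\[
\cT^1_X|_{D_e}=\cN_{D_e/Y_v}\otimes\cN_{D_{\bar e}/Y_w}\otimes\cO(q+q').
\]
At a triple point the three resulting descriptions of the fibre agree: it is
the tensor product of the tangent lines of the three double curves. Here the
local generator $1/z$ of $\cO(q)$ corresponds to $\partial/\partial z$.

In the first two factors we take the sections from the definition of a balanced
marking. In the third we take $(1+z)^2/z$, which is unchanged under
$z\mapsto1/z$. The product has divisor $(D_e^2+D_{\bar e}^2+2)\,p=0$. Its value
at either triple point is the product of the three distinguished vectors. So the
sections on the different double curves fit together. The result depends only on
the markings and is therefore invariant.
\end{proof}

\section{Polyhedra of Del Pezzo surfaces}

\begin{para}\label{faces}
For $3\le n\le6$ we define a surface $P_n\subset\PP^n$, with coordinates $x$ and
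$y_i$, $i\in\Z/n$:
\[
\begin{array}{ll}
P_3\colon & y_1y_2y_3=x(y_1^2+y_2^2+y_3^2)+x^3,\\[2pt]
P_4\colon & y_{i-1}y_{i+1}=x(y_i+y_{i+2}),\\[2pt]
P_5\colon & y_{i-1}y_{i+1}=xy_i+x^2,\\[2pt]
P_6\colon & y_{i-1}y_{i+1}=xy_i,\quad y_iy_{i+3}=x^2 .
\end{array}
\]
The dihedral group of order $2n$ acts by permuting the $y_i$. The hyperplane
section $x=0$ is the cycle of the $n$ coordinate lines $(y_i:y_{i+1})$. At the
origin of the chart $y_i=1$ the functions $y_{i\pm1}$ are local coordinates on
$P_n$, and
\begin{equation}\label{corner}
x=\epsilon\,y_{i-1}y_{i+1}\qquad\text{with }\epsilon(0)=1 .
\end{equation}

Each $P_n$ is a smooth Del Pezzo surface of degree $n$, anticanonically
embedded. Indeed, $P_6$ is the toric one and $P_5$ is the surface of
\cite[(5.1)]{St}. The other two are complete intersections, smooth along $x=0$,
so we may put $x=1$. The critical values of $y_1y_2y_3-\sum y_i^2$ are $0$ and
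$-4$, hence $P_3$ is smooth. For $P_4$ the Jacobian matrix drops rank only if
$y_1=y_3=s$ and $y_2=y_4=1/s$, and then the equations give both $s^3=2$ and
$s^3=1/2$.
\end{para}

\begin{lemma}\label{dpbal}
The points $y_i+y_{i+1}=0$ on the sides form a balanced marking of $P_n$.
\end{lemma}

\begin{proof}
Let $C$ be the line $(y_1:y_2)$. By \eqref{corner} the function
$\varphi=x(y_1+y_2)/(y_1y_2)$ is regular near $C$ and vanishes on $C$. Its
differential is a section of the conormal bundle whose only zero is a simple one
at the marked point. In the chart $y_1=1$ we have $\varphi=\epsilon\,y_0(1+y_2)$,
so $d\varphi$ has value 1 on the distinguished normal vector
$\partial/\partial y_0$. By symmetry the same holds at the other corner. The
inverse of $d\varphi$ is the required section.
\end{proof}

\begin{para}
Let $T$ be simplicial with valencies at most six. We take a variable $x_v$ for
each vertex and a variable $y_\tau$ for each triangle. If $v$ has valency $n$,
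let $Y_v$ be the copy of $P_n$ in the coordinate subspace belonging to $x_v$ and
the $y_\tau$ with $v\in\tau$, taken in cyclic order. We put
\[
X_T=\bigcup Y_v\subset\PP^{V+F-1}.
\]
The group $\Aut T$ acts on $X_T$ by permuting the variables. For the icosahedron
this is the dodecahedron of \cite[(5.2)]{St}.
\end{para}

\begin{proposition}\label{polyhedron}
The surface $X_T$ is a Type III surface in $(-1)$-form of degree $3F$ with dual
graph $T$. The sheaf $\cT^1_{X_T}$ has a nowhere vanishing $\Aut T$-invariant
section. The variables form a basis of $H^0(\cO_{X_T}(1))$, and
$H^1(\cO_{X_T}(1))=0$.
\end{proposition}

\begin{proof}
Let $X$ be the surface glued from the $Y_v$ by (\ref{glue}) and (\ref{dpbal}).
It maps onto $X_T$. The linear spans of $Y_v$ and $Y_w$ meet in the common side
if $v$ and $w$ are adjacent, and are disjoint otherwise. The three lines through
a triple point have independent directions. So the map is injective on points
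and on tangent spaces, and $X\cong X_T$. The degree is the sum of the valencies.

The sheaf $\cO_X(1)$ is resolved by its restrictions to the components, the
double curves and the triple points. These have no higher cohomology. The complex
of their sections is a direct sum over the variables: $x_v$ contributes one copy
of $\C$ in degree zero, and $y_\tau$ contributes the cochain complex of a
2-simplex. This proves the last assertion.
\end{proof}

\section{Deformation theory}

To let a group act on the deformation space we show that there are no vector
fields. For surfaces in $(-1)$-form this is \cite[Cor.~3.5]{Fr2}, see also
\cite[(3.3)]{St}. We write $\cT^0_X$ for the sheaf of derivations.

\begin{lemma}\label{novf}
Every Type III surface satisfies $H^0(X,\cT^0_X)=0$.
\end{lemma}

\begin{proof}
A vector field on $X$ gives vector fields on the $Y_v$, which are tangent to the
sides and agree on the double curves. Contraction with $\omega_v$ gives a
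logarithmic 1-form on $Y_v$, with a constant residue $\beta(e)$ along $D_e$. We
have $\beta(\bar e)=-\beta(e)$, and by the residue theorem
\begin{equation}\label{res}
\sum_{e\text{ from }v}\beta(e)[D_e]=0\quad\text{in }H^2(Y_v,\C).
\end{equation}
As $Y_v$ has no holomorphic 1-forms it suffices to show that these equations
force $\beta=0$. We may assume that $\beta$ is real.

Let $e$ go from $v$ to $w$. In the two triangles on $e$ let $e_1,e_2$ be the
other edges from $v$, and $e_1',e_2'$ the other edges from $w$. We intersect
\eqref{res} with $D_e$, intersect the relation at $w$ with $D_{\bar e}$, and
subtract. By \eqref{tpf} the result is
\[
\bigl(\beta(e)+\beta(e_1')-\beta(e_1)\bigr)+
\bigl(\beta(e)+\beta(e_2')-\beta(e_2)\bigr)=0 .
\]
So the coboundary of $\beta$ has the same value on all positively oriented
triangles. These values add up to zero, hence $\beta$ is a cocycle, and
$\beta(e)=b(w)-b(v)$ for a function $b$ on the vertices. If $b$ is not constant,
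it attains its minimum at a vertex $v$ which has a neighbour with a larger value.
Then the divisor in \eqref{res} is effective and non-zero, which is impossible.
\end{proof}

\begin{para}\label{friedman}
We recall Friedman's results \cite[(2.10), (5.10)]{Fr} in the form given in
\cite[(3.5)--(3.7)]{St}. Let $X$ be a $d$-semistable Type III surface. There is
a perfect pairing
\[
\langle\ ,\ \rangle\colon H^1(\cT^0_X)\otimes H^1(\Omega^1_X/\text{torsion})
\longrightarrow H^2(\cO_X)=\C ,
\]
and $\langle\vartheta,c_1(L)\rangle$ is the obstruction to extending a line
bundle $L$ to first order in the direction $\vartheta$. Let $\xi_v$ be the class
of the line bundle which restricts to $\cO(-D_v)$ on $Y_v$ and to
$\cO(Y_v\cap Y_w)$ on every other $Y_w$.

The base of the semiuniversal deformation of $X$ is the union of two smooth germs
$B_1$ and $B_2$. The first parametrises the locally trivial deformations, and
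the fibres over $B_2\setminus B_1$ are smooth $K3$-surfaces. The natural map
$T_0B_2\to H^0(\cT^1_X)=\C$ is surjective. Its kernel $T_0(B_1\cap B_2)$ is the
annihilator of the classes $\xi_v$ in $H^1(\cT^0_X)$.
\end{para}

\begin{proposition}\label{smooth}
Let a finite group $G$ act on a Type III surface $X$, fixing a nowhere vanishing
section of $\cT^1_X$. Then $X$ is the special fibre of a degeneration to which
the action extends, preserving each fibre. If $L$ is an ample line bundle on $X$
with invariant class, the degeneration can be chosen so that $L$ extends. It is
then projective.
\end{proposition}

\begin{proof}
By (\ref{novf}) the semiuniversal deformation is universal \cite{Pa}, and
deformations of $X$ have no non-trivial automorphisms. So $G$ acts on its base
and on its total space, and it preserves $B_2$.

If no bundle is given we put $W=B_2$. Otherwise we argue as in
\cite[(5.5)]{FS}. The integral class of $L$ defines a section $\psi$ of the line
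bundle on $B_2$ with fibres $H^2(\cO)$, and we let $W$ be its zero locus, which
is $G$-invariant. On $T_0(B_1\cap B_2)$ the derivative of $\psi$ is, up to a
constant factor, $\langle\ \cdot\ ,c_1(L)\rangle$. Summing intersection numbers
over the components we find $L\cdot\xi_v=0$ for all $v$, whereas $L^2>0$. So
$c_1(L)$ is not a combination of the $\xi_v$, and this derivative is not zero.

In both cases $W$ is smooth, and $T_0W\to H^0(\cT^1_X)$ is surjective and
equivariant. The fixed locus $W^G$ is smooth with tangent space $(T_0W)^G$. As
$G$ acts trivially on $H^0(\cT^1_X)$, this space still surjects. We choose a
disc $S\subset W^G$ whose tangent vector has non-zero image. Along the double
locus the induced family has local equations $xy=t$ or $xyz=t$, so its total
space $\cX$ is smooth. All fibres have trivial dualising sheaf, so $K_\cX$ is
trivial. Since $\psi$ vanishes on $S$, the exponential sequence shows that $L$
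extends, and ampleness is an open condition.
\end{proof}

\begin{theorem}\label{delpezzo}
Let $T$ be a simplicial triangulation of $S^2$ with valencies at most six. There
is a semistable degeneration $\cX\subset\PP^{V+F-1}\times S$ of $K3$-surfaces of
degree $3F$, in $(-1)$-form and with special fibre $X_T$, which is invariant
under the permutation action of $\Aut T$ on $\PP^{V+F-1}$.
\end{theorem}

\begin{proof}
By (\ref{polyhedron}) we can apply (\ref{smooth}) with $G=\Aut T$ and $L=\cO(1)$.
The extension $\cL$ is unique up to isomorphism, because $H^1(\cO_{X_T})=0$. The
lifts of elements of $G$ to $\cL$ which restrict to the given action on $L$ form
an extension of $G$ by the group of germs of functions on $S$ with value 1 at the
origin. The latter is uniquely divisible, so the extension splits and $G$ acts on
$\cL$. As $H^1(L)=0$, the sections of $L$ lift to $\cL$, and by averaging they
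lift equivariantly. The lifted variables give the embedding.
\end{proof}

\section{Symmetric cycles}

\begin{para}
A \emph{cycle} $\Sigma$ is a circle, divided by $r\ge1$ corners into $r$ sides,
with an integer label on each side. Its symmetries are the elements of the
dihedral group of order $2r$ which preserve the labels. An \emph{$H$-cycle} is a
cycle with a faithful action of a group $H$ by symmetries. A pair has an
associated cycle, on which its automorphisms act through their action on the
branches of $D$ at the corners.

There are two kinds of \emph{blow-up} of an $H$-cycle. Blowing up an $H$-orbit
of sides lowers their labels by one. Blowing up an $H$-orbit of corners replaces
each of them by a new side with label 1, and lowers the label of an old side by
one for each of its ends in the orbit. The result is again an $H$-cycle. These
rules describe what happens to a pair when smooth points or nodes of $D$ are
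blown up.
\end{para}

\begin{para}[Definition]\label{seeds}
The \emph{seeds} are the following cycles, in which $n\in\Z$ and some sides are
underlined:
\[
\begin{gathered}
(9),\qquad(6,3),\qquad(3,3,3),\qquad(1,1,1,1,1),\\[2pt]
(\ul{4+n},\,\ul{4-n}),\qquad(\ul{3+n},\,\ul{3-n},\,2),\qquad
(\ul{2+n},\,2,\,\ul{2-n},\,2),\\[2pt]
(\ul2,1,1,\ul2),\qquad(\ul1,1,1,\ul1,2),\qquad(\ul1,1,1,\ul1,1,1),\qquad
(\ul6,2),\qquad(\ul4,1,1).
\end{gathered}
\]
A \emph{derivation} of an $H$-cycle $\Sigma$ is a sequence of $H$-cycles
$\Sigma_0,\dots,\Sigma_m=\Sigma$, each a blow-up of the preceding one, in which
$\Sigma_0$ is a seed. The action of $H$ need not respect the underlining.

A derivation defines functions on the set of sides of $\Sigma$. Let $d_k$ be the
label function of $\Sigma_k$, extended by zero to the sides which appear later.
Let $u$ be 1 on the underlined sides of $\Sigma_0$ and 0 on all others. A
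function $\ell$ \emph{fits} the derivation if all its values are positive and
\[
\ell=c\,u+c_0d_0+\dots+c_md_m\qquad\text{with }c,c_k\in\Q_{\ge0},\ c_m>0 .
\]
The \emph{degree function} of a divisor $A$ on a pair is $C\mapsto A\cdot C$.
\end{para}

\begin{proposition}\label{necessary}
Let a finite group $\Gamma$ act on a pair $(Y,D)$, and let $H$ be its image in
the symmetry group of the cycle. Let $A$ be an ample divisor with invariant
class. Then the $H$-cycle of $(Y,D)$ has a derivation which the degree function
of $A$ fits.
\end{proposition}

\begin{proof}
We run the $\Gamma$-equivariant minimal model program \cite[\S2.2]{KM}, directed
by $A$. Start with $Y_0=Y$ and $A_0=A$. Given an invariant ample class $A_j$ on
$Y_j$, let $t_j>0$ be the largest number for which $A_j+t_jK_{Y_j}$ is nef. It is
rational, and this class vanishes on a $K$-negative extremal ray of the invariant
cone of curves.

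If the contraction $Y_j\to Y_{j+1}$ of the ray is birational, it contracts an
orbit of disjoint $(-1)$-curves. Either they are sides, or each of them meets the
cycle once, in a smooth point. So $Y_{j+1}$ is again a pair. The $H$-cycle of
$Y_j$ arises from that of $Y_{j+1}$ by blowing up an orbit of corners, or by
blowing up an orbit of sides one or more times. The direct image $A_{j+1}$ of
$A_j$ is ample. The class $A_j+t_jK_{Y_j}$ is the pull-back of
$A_{j+1}+t_jK_{Y_{j+1}}$, so $t_{j+1}\ge t_j$.

The process ends with a surface $Y_s$ of one of two kinds. Either it is a Del
Pezzo surface with $(\Pic Y_s)^\Gamma\cong\Z$, and $A_s+t_sK_{Y_s}=0$. Or it is a
conic bundle over $\PP^1$ with fibre $\Phi$, in which the two components of each
singular fibre are interchanged by an element of $\Gamma$, and
$A_s+t_sK_{Y_s}=c\,\Phi$ with $c\ge0$. Omitting pull-backs from the notation, and
with $c=0$ in the first case, we get
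\[
A=t_0(-K_Y)+\sum_{j=1}^s(t_j-t_{j-1})(-K_{Y_j})+c\,\Phi .
\]
The degree function of $-K_{Y_j}$ is the label function of its cycle, extended by
zero. It therefore suffices to obtain the $H$-cycle of $Y_s$ from a seed by
blowing up sides, in such a way that in the second case the degree function of
$\Phi$ is a positive multiple of $u$ or of $d_0$.

\smallskip\noindent{\sl Del Pezzo surfaces.}
Suppose that $H$ is transitive on the $r$ sides. They have the same label
$a\ge1$, and $ra=K^2\le9$. We have $r\le6$, since a Del Pezzo surface of degree
at least 7 contains at most three $(-1)$-curves. So the cycle arises from one of
the seeds $(9)$, $(4,4)$, $(3,3,3)$, $(2,2,2,2)$, $(1,1,1,1,1)$, $(1,1,1,1,1,1)$
by repeatedly blowing up all sides. If there are several orbits, each is a
positive multiple of the ample generator of $(\Pic Y_s)^\Gamma$. Then $K$ is
divisible, there are no $(-1)$-curves, and $Y_s$ is $\PP^2$ or
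$\PP^1\times\PP^1$. The reducible cycles on these are $(6,3)$, $(3,3,3)$, $(6,2)$,
$(4,4)$, $(4,2,2)$ and $(2,2,2,2)$. All are seeds.

\smallskip\noindent{\sl Conic bundles.}
Let $k$ be the number of singular fibres, so that the labels add up to $8-k$. By
invariance the vertical part of the cycle consists of whole fibres. The
horizontal part consists of two sections or one bisection. So the cycle has the
form $(a,J,b,J')$ or $(a,J)$, where $a,b$ are the labels of the horizontal sides
and each of $J,J'$ is empty, $(2)$ or $(1,1)$.

Suppose that there are two sections. For $k=0$ the cycle is a seed of the second
row. Let $k>0$. A component of a singular fibre has degree 1 on the cycle and
degree 0 on its vertical part, so it meets exactly one of the sections. Hence $H$
interchanges the sections and $a=b$. The sum of the labels now shows that $k$ is
even. If neither $J$ nor $J'$ is $(1,1)$, we raise $a$ and $b$ by $k/2$ and reach
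a seed of the second row with $n=0$. Otherwise we raise them by $k/2-1$ and reach
one of the first three seeds of the third row. In all cases the sections are the
underlined sides.

Suppose that there is a bisection. The cycle $(a)$ comes from $(9)$, and the
degree function of $\Phi$ is a multiple of $d_0$. In the other two cases $a=6-k$.
The cycle $(a,2)$ comes from $(\ul6,2)$, and $(a,1,1)$ comes from $(\ul4,1,1)$
unless $k=1$; the degree function of $\Phi$ is $2u$. It remains to exclude $k=1$.
Let $\Phi_1$ be a component of the only singular fibre, let $g\in\Gamma$
interchange the two components, and let $C$ be any section. Then
$gC-C\sim\alpha\Phi_1+\beta\Phi$ with $\alpha,\beta\in\Z$. Intersection with
$\Phi_1$ gives $\alpha=\pm1$, while intersection with $K$ gives
$\alpha+2\beta=0$, a contradiction.
\end{proof}

For the converse we need pairs which can be glued. The following notion is the
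triviality of the marked period point of \cite{GHK}.

\begin{para}[Definition]
A marking of $(Y,D)$ is \emph{split} if every line bundle $L$ on $Y$ satisfies
\begin{equation}\label{split}
L|_D\cong\cO_D\Bigl(\sum_C(L\cdot C)\,p_C\Bigr).
\end{equation}
It is enough to check this on generators of $\Pic Y$.
\end{para}

\begin{lemma}\label{splitbal}
A split marking of a pair with at least two sides is balanced.
\end{lemma}

\begin{proof}
Let $C$ be a side with corners $q,q'$, and let $s$ be the canonical section of
$\cO_Y(C)$. By assumption $\cO_Y(C)|_D$ has a rational section $\sigma$ with
divisor $\sum(C\cdot C')\,p_{C'}$. On the chain of the other sides $\sigma/s$ is
a rational function, with simple poles at $q,q'$ and with zeros at the marked
points of the neighbours of $C$. After scaling $\sigma$ it equals $(1+z)/z$ on
both ends of the chain and 1 in between; if the chain is a single side, it equals
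$(1+z)^2/z$. Here $z$ is the coordinate vanishing at $q$, resp.\ $q'$. So at both
corners $\sigma$ has the same value as $s/z$. Under $\cO_Y(C)|_C=\cN_{C/Y}$ this
value is the distinguished normal vector, and $\sigma|_C$ is the required
section.
\end{proof}

\begin{lemma}\label{moves}
A split marking induces a split marking, in a canonical way, when one blows up a
marked point, blows up a corner, or contracts a $(-1)$-curve.
\end{lemma}

\begin{proof}
Let $(\tilde Y,\tilde D)\to(Y,D)$ be the blow-up of a point of $D$, with
exceptional curve $Z$. The map $\tilde D\to D$ is an isomorphism or contracts the
side $Z$, so $\Pic D\to\Pic\tilde D$ is injective. Hence, for markings which agree
on the common sides, \eqref{split} holds for $L$ if and only if it holds for its
pull-back. This settles contractions. For blow-ups it remains to consider
$\cO(Z)$. If the centre is a marked point, $Z$ cuts out this point on $\tilde D$.
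If it is a corner, the bundle
$\cO(Z)|_{\tilde D}\otimes\cO\bigl(-\sum_{C\ne Z}(Z\cdot C)p_C\bigr)$ has degree
$-1$ on $Z$ and degree 0 on the other sides. Such a bundle on a cycle is
$\cO(-p)$ for a unique point $p\in Z$ which is not a corner, and we put $p_Z=p$.
\end{proof}

\begin{lemma}\label{seedmodel}
Every seed is the cycle of a pair on which the full symmetry group of the cycle
acts, preserving a split marking. If some sides are underlined, a positive
multiple of $u$ is the degree function of a nef divisor $\Phi$ on this pair.
\end{lemma}

\begin{proof}
The seeds $(3,3,3)$, $(2+n,2,2-n,2)$ and $(1,1,1,1,1,1)$ are the boundaries of
toric surfaces. The labels determine the fan, so the symmetries of the cycle act
by lattice automorphisms. We mark the point $-1$ in each one-dimensional orbit.
This marking is invariant. For an ample bundle $L$ take a section whose
coefficients along each edge of the lattice polygon are the binomial
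coefficients. On $D$ it cuts out $\sum(L\cdot C)p_C$. As ample bundles generate
the Picard group, the marking is split.

For $(1,1,1,1,1)$ we take $P_5$ with the marking of (\ref{dpbal}). It contains
the five lines
\[
y_i=0,\qquad y_{i-1}=y_{i+1}=-x,\qquad x+y_{i+2}+y_{i+3}=0 .
\]
Each meets one side, in its marked point, and each side is met once. Since
$\Pic P_5$ has rank 5, these lines form a basis, and the marking is split.

The other seeds are obtained with (\ref{moves}), by operations which respect the
required symmetries. On the ruled surface with cycle $(2+n,2,2-n,2)$ we blow up
the marked points of both fibres in the cycle and contract their strict
transforms. This gives $(4+n,4-n)$ with all its symmetries. Contracting the
second side of $(7,1)$ gives $(9)$. If we treat only one fibre we get
$(3+n,3-n,2)$, with all its symmetries unless $n=\pm1$, when the cycle is
$(4,2,2)$.

Now take $P_5$ with a reflection. Contracting the one of the five lines which
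meets the invariant side gives $(1,1,1,1,2)$. Contracting both neighbours of that
side gives $(4,2,2)$. Blowing up the invariant corner gives $(4,1,1,1)$, and
contracting both neighbours of the first side gives $(6,3)$. Finally, $(6,2)$,
$(4,1,1)$ and $(2,1,1,2)$ arise from $(6,3)$, $(4,2,2)$ and $(2,2,2,2)$ by
blowing up marked points. Each of the six seeds constructed in this paragraph has
just one non-trivial symmetry, and it is realised.

For $(\ul{4+n},\ul{4-n})$ we let $\Phi$ be a fibre of the ruling. In all other
underlined seeds the remaining sides form blocks $(2)$ or $(1,1)$, and we let
$\Phi$ be the sum of the sides in one block.
\end{proof}

\begin{proposition}\label{sufficient}
Let a derivation of an $H$-cycle $\Sigma$ be given. Then $\Sigma$ is the
$H$-cycle of a pair $(Y,D)$ with an action of $H$ and an invariant split marking,
such that every function which fits the derivation is the degree function of an
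ample $\Q$-divisor.
\end{proposition}

\begin{proof}
We start with the pair of (\ref{seedmodel}) and follow the derivation, blowing up
orbits of corners or of marked points. By (\ref{moves}) we get pairs $(Y_k,D_k)$
with $H$-action and invariant split markings. Let $(Y,D)$ be the last one.

For $\ell=c\,u+\sum c_kd_k$ put $A=c'\Phi+\sum c_kD_k$, all terms being pulled
back to $Y$, where $c'\Phi$ has degree function $c\,u$. Then $A$ has degree
function $\ell$, so it is positive on the sides. The image in $Y_k$ of any other
irreducible curve $C$ is not a side, so all terms are non-negative on $C$ and
$A\cdot C\ge c_m\,D\cdot C\ge0$. Thus $A$ is nef, $A^2\ge c_m\,A\cdot D>0$, and
the curves with $A\cdot C=0$ are disjoint from $D$. By the Hodge index theorem
they are finite in number and have a negative definite intersection matrix. Let
$Z$ be a combination of them which is negative on each of them. Then
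$A-\varepsilon Z$ is ample for small rational $\varepsilon>0$, and it has the
same degree function as $A$.
\end{proof}

\begin{para}[Example]
A symmetry of the cycle of a pair need not come from an action on any pair, even
if it has order two. The cycle $(5,1,1)$ is a blow-up of $(6,2)$ in a corner. It
has no derivation compatible with its reflection. Indeed, labels never increase,
so the side with label 5 belongs to the seed. The other two sides are adjacent
and form one orbit, so they cannot have been inserted either. But there is no
seed $(a,b,b)$ with $a\ge5$.
\end{para}

\section{Arbitrary triangulations}

\begin{lemma}\label{bundles}
Let $X$ be glued as in (\ref{glue}) from pairs with split markings. Line bundles
$L_v$ on the $Y_v$ whose degrees agree on the double curves are the restrictions
of a line bundle on $X$, unique up to isomorphism.
\end{lemma}

\begin{proof}
On the double locus of $X$ take the divisor which consists of the marked points,
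with the common degrees as multiplicities. By \eqref{split} its line bundle
restricts to $L_v|_{D_v}$ for every $v$. As $X$ is obtained by attaching
$\coprod Y_v$ to the double locus along $\coprod D_v$, a choice of these
isomorphisms defines a line bundle on $X$. The bundles which are trivial on all
components are classified by $H^1(S^2,\C^*)=0$.
\end{proof}

A \emph{labelling} of $T$ is an integer valued function $d$ on the oriented edges
with $d(e)+d(\bar e)=2$. The labels of the edges from a vertex $v$, in their
cyclic order, form a cycle $\Sigma_v$. If $d$ is invariant under
$G\subset\Aut T$, this is a $G_v$-cycle for the stabiliser $G_v$ of $v$.

\begin{theorem}\label{main}
For a triangulation $T$ of $S^2$ and a subgroup $G\subset\Aut T$ the following
are equivalent.
\begin{itemize}
\item[\rm(i)] $(T,G)$ is realisable.
\item[\rm(ii)] Some Type III surface with dual graph $T$, not necessarily
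$d$-semistable, has a finite group of automorphisms whose image in $\Aut T$ is
$G$.
\item[\rm(iii)] There is a $G$-invariant labelling of $T$ for which every
$G_v$-cycle $\Sigma_v$ has a derivation.
\end{itemize}
The equivalence remains true if one requires in {\rm(i)} a projective
degeneration, in {\rm(ii)} a projective surface, and in {\rm(iii)} in addition a
$G$-invariant function $\ell$ on the unoriented edges which at every vertex fits
the derivation.
\end{theorem}

In particular, nothing is gained by letting the group act on the base of the
degeneration, or by replacing it with a finite extension.

\begin{proof}
It is clear that (i) implies (ii). Assume (ii), with surface $X$ and group
$\Gamma$. The labels of the double curves form a $G$-invariant labelling. The
stabiliser of $Y_v$ in $\Gamma$ induces $G_v$ on $\Sigma_v$, so
(\ref{necessary}), applied with any invariant ample class on $Y_v$, gives a
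derivation. If $X$ is projective, the tensor product of the translates of an
ample bundle is ample and has invariant class. We use its restrictions in
(\ref{necessary}), and take for $\ell$ its degrees on the double curves. This
proves (iii).

Assume (iii). For one vertex $v$ in each orbit we take the pair $(Y_v,D_v)$ with
$G_v$-action from (\ref{sufficient}). The disjoint union of the induced spaces
$G\times_{G_v}Y_v$ has one component for each vertex of $T$, and carries an
action of $G$ which preserves the markings. These are balanced by
(\ref{splitbal}). So (\ref{glue}) gives a surface $X$ to which (\ref{smooth})
applies, and (i) follows.

If $\ell$ is given, then by (\ref{sufficient}) some multiple of it is on every
component the degree function of an ample line bundle. By (\ref{bundles}) these
bundles glue. The result is ample, since it is ample on each component. We
replace it by the product of its translates and use the second part of
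(\ref{smooth}).
\end{proof}

If all valencies are at most six, then $d\equiv1$ and $\ell\equiv1$ satisfy
(iii): start from the seeds with constant labels and blow up all sides. So
$(T,\Aut T)$ is projectively realisable also when $T$ is not simplicial.

\begin{corollary}\label{groups}
Let $G$ be a finite subgroup of $O(3)$. There is a $G$-invariant triangulation
$T$ with $(T,G)$ realisable if and only if $G$ contains no rotation of order
greater than six. In that case $G$ is realised by a projective degeneration in
$(-1)$-form.
\end{corollary}

\begin{proof}
A rotation of order $n>3$ which preserves $T$ has its fixed points at vertices.
By the theorem it acts faithfully on a seed. Seeds have at most six sides, so
$n\le6$.

Conversely, a group without rotations of order greater than six is contained in
the symmetry group of the octahedron, the icosahedron, an $n$-gonal bipyramid, or
an $n$-gonal antiprism with pyramids on top and bottom, where $3\le n\le6$. This
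follows from the list of finite subgroups of $O(3)$. All these triangulations are
simplicial with valencies at most six, so (\ref{delpezzo}) applies.
\end{proof}

\begin{para}[Example]\label{heptagon}
Let $T$ be the bipyramid over a heptagon. By the corollary $(T,\Aut T)$ is not
realisable. Nevertheless $T$ is the dual graph of a projective degeneration. We
put $d=0$ on the edges starting at an apex and $d=1$ on the equator, and take
$\ell=2$, resp.\ $\ell=1$, on these edges. On the equator the cycles are
$(2,1,2,1)$, derived from $(2,2,2,2)$, and $\ell$ is the label function. At an
apex we start from $(1,1,1,1,1,1)$ and blow up a corner, then the four old sides
which still have label 1, and finally the new side. All seven labels are now
zero, and $\ell=2(d_0+d_5+d_6)$. So the bound six in (\ref{delpezzo}) cannot be
raised, even if one gives up the $(-1)$-form and considers only triangulations
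which occur without symmetry.
\end{para}

The labels in (\ref{main}) are not bounded in advance. This does not prevent one
from checking the condition.

\begin{proposition}\label{decide}
Whether a given $(T,G)$ is realisable, and whether it is projectively realisable,
can be decided in finitely many steps.
\end{proposition}

\begin{proof}
The charge of a cycle with labels $a_i$ is $12-\sum(a_i+1)$, cf.\ \cite{FM}. It
is non-negative for seeds, is unchanged by blowing up corners, and increases when
sides are blown up. For any labelling the charges of the $\Sigma_v$ add up to
$12V-4E=24$. So the derivations in (iii) contain at most 24 blow-ups of sides,
while the blow-ups of corners are bounded by the valencies. Apart from the
integers $n$ in the seeds there are thus finitely many possibilities. For each of
them the invariance and \eqref{tpf} form a system of linear equations in these
integers, whose solvability can be decided.

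In the projective case we show that $d(e)<18V$ on every projective Type III
surface. Then finitely many systems of derivations remain, and for each the
existence of $\ell$ is a problem of linear inequalities. Call an oriented edge
large if $d(e)\ge5$. If $C=D_e$ for a large edge and $C'$ is another side of the
same pair, then $K-C+C'$ is not effective, and Riemann--Roch gives
$h^0(C-C')\ge1+C^2-C\cdot C'\ge2$. So an ample bundle has greater degree on $C$
than on $C'$. The reverse of a large edge is not large. Hence the degree
increases strictly along a directed path of large edges, and no such path is
closed.

Let $e$ be large, and let $R$ be the set of vertices from which its starting
point can be reached by a directed path of large edges, possibly empty. Then $e$
leaves $R$. If $e'$ leaves $R$, its reverse is not large, so $d(e')-1\ge-3$. The
function $d-1$ changes sign when an edge is reversed. Its sum over the edges
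leaving $R$ is therefore its sum over all edges starting in $R$, which is at most
$\sum_{v\in R}K_{Y_v}^2\le9V$. We get $d(e)\le1+9V+3E<18V$.
\end{proof}

\section{The icosahedral group}

\begin{para}\label{facts}
Let $I\cong A_5$ be the rotation group of the icosahedron, and suppose that it
acts faithfully on a degeneration, preserving each fibre. Being perfect, it acts
symplectically on the smooth fibres. Let $\Lambda$ be the second integral
cohomology of one of them. We use two known results.

The first is due to Hashimoto \cite[Main Theorem, Thm.~5.1, Table~10.2]{Ha}. The
action of $I$ on $\Lambda$ is the same, up to isomorphism, for all faithful
actions on $K3$-surfaces. The invariant lattice $\Lambda^I$ has signature $(3,1)$
and discriminant $-300$. Every automorphism of the discriminant form of its
orthogonal complement comes from an isometry of that complement. Consequently
every isometry of $\Lambda^I$ extends to $\Lambda$.

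The second is the Picard--Lefschetz formula of Friedman and Scattone \cite{FS},
see also \cite[\S3]{AE}. The logarithm of the monodromy is
\[
x\longmapsto(x\cdot\lambda)\,\delta-(x\cdot\delta)\,\lambda ,
\]
where $\delta$ is primitive and isotropic, $\lambda\in\delta^\perp$, and
$\lambda^2=F$ is the number of triple points. The monodromy determines $\delta$
up to sign, and then $\lambda$ modulo $\delta$. The group $I$ commutes with the
monodromy and has no non-trivial homomorphisms to $\{\pm1\}$ or $\Z$. So $\delta$
and $\lambda$ lie in $\Lambda^I$.

We write $U$ for the hyperbolic plane, and $M=A_2(10)$ for the lattice $\Z^2$ in
which $(a,b)$ has square $20(a^2+ab+b^2)$.
\end{para}

\begin{lemma}\label{lattice}
There is a decomposition $\Lambda^I\cong U\oplus M$ with $\delta\in U$.
\end{lemma}

\begin{proof}
We may compute $\Lambda^I$ on the elliptic $K3$-surface $y^2=x^3+g(s,t)$, where
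$g$ is the invariant of degree 12 of the binary icosahedral group. (For the
relation of such surfaces to triangulations see \cite{La}.) The fibre and the
zero section span a copy of $U$ in $\Lambda^I$. Its complement has rank two and
discriminant 300. Multiplication of $x$ by a third root of unity commutes with
$I$, and acts on this complement with order three, because it does so on the
holomorphic 2-form. So the complement is a multiple of $A_2$, hence it is $M$.

The discriminant group is $\Z/10\times\Z/30$. It has no non-zero isotropic
elements, since $a^2+ab+b^2$ is anisotropic modulo 2 and modulo 5. If
$\delta\cdot\Lambda^I=k\Z$, then $\delta/k$ is an isotropic element of order $k$,
so $k=1$. Therefore $\delta$ lies in a hyperbolic plane. Its complement has rank
two and the discriminant form of $M$. It is thus ten times an integral lattice of
discriminant 3, that is, $M$ or $\langle10\rangle\oplus\langle30\rangle$. The
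second is excluded, as the discriminant form of $M$ takes integer values on the
elements of order two.
\end{proof}

By an \emph{invariant polarisation} we mean a line bundle on $\cX$ whose class on
the smooth fibres is ample and invariant. It need not be primitive.

\begin{theorem}\label{degrees}
If $I$ acts faithfully on a degeneration, preserving each fibre, then the number
of triple points and the degree of every invariant polarisation are of the form
$20(a^2+ab+b^2)$. Every positive number of this form occurs as a number of triple
points, and every one occurs as a degree, for a projective degeneration in
$(-1)$-form on whose dual graph $I$ acts faithfully.
\end{theorem}

\begin{proof}
The class $h$ of a polarisation is invariant under the monodromy, so
$h\cdot\delta=0$. Both $\lambda$ and $h$ therefore lie in $\Z\delta\oplus M$,
which proves the first statement.

Let $N=a^2+ab+b^2>0$. The triangular lattice contains an equilateral triangle of
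$N$ times the minimal area. Identifying every face of the icosahedron with it,
preserving orientations, we get Goldberg's triangulation $T$ \cite{Go}. It is
simplicial and $I$-invariant, has $20N$ triangles, and its valencies are five and
six. By (\ref{delpezzo}) there is a degeneration with $20N$ triple points.

To obtain degree $20N$ we put a new vertex in each triangle of $T$, join it to
the three old ones, and replace each old edge by the edge between the two
adjacent new vertices. The resulting triangulation $T'$ has $60N$ triangles. The
old vertices keep their valency and are no longer adjacent. A new vertex has six
neighbours, alternately old and new. Let $\cX$ be the degeneration of degree
$180N$ which (\ref{delpezzo}) gives for $T'$, with special fibre $X$, and
consider
\[
\cL=\cO_\cX(1)\otimes\cO_\cX\Bigl(\sum_{v\text{ old}}Y_v\Bigr).
\]
This bundle is trivial on the old components. On a new component it is the
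pull-back of $\cO_{\PP^2}(3)$ under the contraction of three alternate sides. We
saw in the proof of (\ref{seedmodel}) that the markings of $P_5$ and $P_6$ are
split, so $\cL|_X\cong L^{\otimes3}$ for some $L$, by (\ref{bundles}). The class
of $L$ in $H^2(X,\Z)=H^2(\cX,\Z)$ maps to zero in the vector space
$H^2(\cO_\cX)$, because its triple does. So $L$ extends to $\cX$. On the smooth
fibres the extension is one third of the hyperplane class, and has degree $20N$.
\end{proof}

For example, the barycentric subdivision of the icosahedron has 120 triangles,
and so is not realisable with the group $I$.

We write $X_0(n)^*$ for the quotient of the modular curve $X_0(n)$ by the group
of all its Atkin--Lehner involutions. For $n=10$ and $n=30$ it is a rational
curve with one cusp, see \cite{CN}.

\begin{theorem}\label{curve}
Let the full icosahedral group $I\times\Z/2$ act on a projective degeneration,
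preserving each fibre and acting faithfully on the dual graph. Then the
$I$-invariant part of the Picard group of a very general fibre is generated by
one ample class $h$, and one of the following holds:
\begin{itemize}
\item[\rm(a)] $h^2=60$ and the transcendental lattice is
$U\oplus\langle20\rangle$;
\item[\rm(b)] $h^2=20$ and the transcendental lattice is
$U\oplus\langle60\rangle$.
\end{itemize}
The closure of the family in the moduli space of polarised $K3$-surfaces of
degree $h^2$, in the Zariski topology, is a curve birational to $X_0(10)^*$ in
case {\rm(a)} and to $X_0(30)^*$ in case {\rm(b)}. Both cases occur, and the
dodecahedron of degree 60 belongs to the first.
\end{theorem}

\begin{proof}
Let $h\in\Lambda$ be the primitive class on the ray of a polarisation which is
invariant under the whole group. Let $P$ be its orthogonal complement in
$\Lambda^I$, of signature $(2,1)$. The periods of the fibres lie on the conic in
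$\PP(P\otimes\C)$. They are not constant, since the monodromy has infinite order.
So they span $P\otimes\C$, and $P$ is the transcendental lattice of a very
general fibre. In particular $h$ generates the $I$-invariant part of its Picard
group.

The central involution $\iota$ reverses the orientation of $S^2$, because
$A_5\times\Z/2$ is not a group of rotations. By (\ref{forms}) it acts by $-1$ on
the 2-form of the special fibre, and hence on that of every fibre. So $\iota=-1$
on $P$, and on $\Lambda^I$ we have
\[
\iota(x)=-x+\frac{2\,x\cdot h}{h^2}\,h .
\]
Write $h^2=20N$. As $h$ is primitive, $10N$ divides $x\cdot h$ for all
$x\in\Lambda^I$. Then $h/(10N)$ has order $10N$ in the discriminant group, whose
exponent is 30. So $N=1$ or $N=3$.

In the decomposition (\ref{lattice}) let $\delta,\delta'$ be a hyperbolic basis
of $U$, and write $h=m\delta+h_0$ with $h_0\in M$. Then $m=h\cdot\delta'$ is
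divisible by $10N$. For $N=1,3$ the vectors of square $20N$ in $M$ form a single
orbit under its isometries, and one checks that $h_0\cdot M=10N\Z$ and that
$h_0^\perp\cong\langle60/N\rangle$ in $M$. Choose $\mu\in M$ with
$h_0\cdot\mu=-m$. Then $\delta$ and $\delta'+\mu$ span a hyperbolic plane in $P$.
Its complement is isomorphic to $(\delta^\perp\cap P)/\Z\delta=h_0^\perp$. So
$P\cong U\oplus\langle60/N\rangle$.

Comparing discriminants we see that $\Z h\oplus P$ has index two in $\Lambda^I$.
The discriminant group of $P$ is cyclic, so every isometry of $P$ fixes its
element of order two. It therefore extends to an isometry of $\Lambda^I$ which
fixes $h$, and by (\ref{facts}) to one of $\Lambda$. Conversely, an isometry of
$\Lambda$ which maps one very general period of the conic to another preserves
$P$. By the Torelli theorem our curve is thus birational to the quotient of the
period domain of $P$ by the full group $O(P)$. For $P=U\oplus\langle2n\rangle$
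with $n$ squarefree this is the quotient of the upper half plane by $\Gamma_0(n)$
and all Atkin--Lehner involutions \cite[\S7]{Do}. Here $n=30/N$.

For the dodecahedron the hyperplane class has degree 60. It is a multiple of $h$,
so $h^2=60$. Case (b) is given by the triangulation $T'$ in the proof of
(\ref{degrees}), with $T$ the icosahedron.
\end{proof}

\begin{para}[Remark]
In case (b) the special fibre just constructed has twelve pentagons and twenty
hexagons, like the football of \cite[(5.9)]{St}. In case (a) the answer does not
depend on which smoothing of the dodecahedron one takes. Every $I$-equivariant
embedded smoothing is induced from the germ $W^I$ in the proof of (\ref{smooth}).
This germ is smooth and contains the disc used in (\ref{delpezzo}), so all its
smooth fibres have their periods in the same lattice $P$. Hence $X_0(10)^*$ is
the smooth complete model of the curve asked for in \cite[(5.7)]{St}.
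\end{para}

\end{document}
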